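# A short proof of well-posedness and the singular limit for a nonlocal generalized Aw–Rascle–Zhang model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the generalized Aw–Rascle–Zhang traffic model in which cars move with a downstream average of the velocity. Amadori, Chiarello, Cipollone, Gong and Keimer proved that this model is well-posed. They also proved that, away from vacuum, its solutions converge to the semigroup solution of the local system, provided that the kernel is exponential and a sign condition holds. We give short proofs of both results. One relative entropy inequality in Lagrangian coordinates yields strong convergence and uniqueness of the limit. No uniform total variation bound and no uniqueness theorem for systems is needed. The argument also removes the sign condition and covers many kernels with compact support.

## 1. Introduction

Second-order traffic models (Aw and Rascle, 2000; Zhang, 2002) describe a road by the density $\rho$ of cars and a marker $\omega$ carried by each driver. The generalized Aw–Rascle–Zhang (GARZ) model of Fan et al. (2014) reads
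$$
\partial_t\rho+\partial_x\big(\rho V(\rho,\omega)\big)=0,\qquad \partial_t(\rho\omega)+\partial_x\big(\rho\omega V(\rho,\omega)\big)=0. \tag{1.1}
$$
Its nonlocal version, derived by Chiarello et al. (2020), is
$$
\partial_t\rho+\partial_x(\rho u)=0,\qquad \partial_t\omega+u\,\partial_x\omega=0,\qquad u=\kappa*v,\qquad v=V(\rho,\omega). \tag{1.2}
$$
Both systems are posed on the line with initial data $(\rho_0,\omega_0)$. The singular limit problem asks whether the solutions $(\rho_\eta,\omega_\eta)$ of (1.2) with kernel $\kappa_\eta=\eta^{-1}\kappa(\cdot/\eta)$ converge, as $\eta\to0$, to the entropy solution of (1.1).

For scalar equations with averaged velocity, this limit has been obtained from total variation bounds (Friedrich et al., 2024) and from Oleĭnik estimates (Ben-Porat, 2026). For averaged density, Coclite et al. (2025) use compensated compactness, and Keimer and Pflug (2026) use viscosity solutions. Marconi and Spinolo (2025) treat a GARZ system with averaged density.

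For (1.2), well-posedness and the singular limit are due to Amadori et al. (2026), cited below as [A]. Their limit theorem requires the exponential kernel and the condition
$$
\rho_\eta\,\partial_1V(\rho_\eta,\omega_\eta)+\eta\,\partial_xu_\eta\le0. \tag{1.3}
$$
They approximate by smooth solutions, derive an evolution equation for $u_\eta$, and use (1.3) to bound its total variation. They then identify the limit by adapting the uniqueness theorem of Bressan and Guerra (2024) to the semigroup of Baiti and Bressan (1997).

We replace these steps by a comparison of car positions. Every limit of the nonlocal positions is a *subsolution*, meaning that no car drives faster than its spacing allows. One entropy inequality shows that such a limit is also ahead of every subsolution. Hence there is only one limit. The same inequality, with another test function, makes the convergence strong.

The closest earlier argument is that of De Lellis et al. (2004) for the theorem of Panov (1994) that one entropy suffices for a scalar law with convex flux. From them we take the idea of integrating the determinant of Tartar (1979), here called $H$, over the set where a difference of potentials is nearly extremal. We combine it with the relative entropy method of Dafermos (1979) and DiPerna (1979), in the coordinates of Wagner (1987). This lets us compare two solutions directly, without viscosity theory and for a discontinuous marker. The entropy is the one used in [A]. Its balance law extends a computation in [A], which follows Bressan and Shen (2021). Entropy dissipation also replaces total variation bounds in Coclite et al. (2025). Our well-posedness proof shortens the fixed-point argument of [A] and Keimer and Pflug (2017) by iterating on $v$ in $L^1$.

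Section 2 states the results, and Section 3 proves well-posedness. Section 4 derives the entropy estimates, from which Section 5 deduces the singular limit. Section 6 lists open problems.

## 2. Assumptions and main results

We write $TV(\mathbb R)$ for the functions with finite total variation $|\cdot|_{TV}$, and $\|\cdot\|_p$ for the norm of $L^p(\mathbb R)$.

**Definition 2.1 (weak solution of the nonlocal system).** A weak solution of (1.2) is a pair of bounded functions $\rho,\omega\in C([0,T];L^1_{\rm loc}(\mathbb R))\cap L^\infty((0,T);TV(\mathbb R))$ that attains the initial data and solves (1.2) in distributions. Here $u\partial_x\omega$ means $\partial_x(u\omega)-\omega\partial_xu$.

**Assumption 2.2 (look-ahead kernels).** The kernel $\kappa\ge0$ is bounded, has integral one, is nondecreasing on $(-\infty,0)$, and vanishes on $(0,\infty)$.

For such a kernel there is a finite positive measure $\nu$ on $(0,\infty)$ with $\kappa(-z)=\nu((z,\infty))$ for a.e. $z>0$. For bounded $f$, Fubini's theorem gives $\kappa_\eta*f(x)=\eta^{-1}\int\int_x^{x+\eta z}f(y)\,dy\,d\nu(z)$. Therefore
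$$
\partial_x(\kappa_\eta*f)(x)=\frac1\eta\int\big(f(x+\eta z)-f(x)\big)\,d\nu(z)\quad\text{a.e.} \tag{2.1}
$$

**Theorem 2.3 (well-posedness).** *Let $\kappa\in L^1\cap TV(\mathbb R)$, let $V$ be locally Lipschitz on $\mathbb R^2$, and let $\rho_0,\omega_0\in TV(\mathbb R)$. Then (1.2) has a unique weak solution on some interval $[0,T]$, given by the characteristic formula (3.1). The time $T>0$ depends only on $\kappa$, $V$ and a bound for $\|\rho_0\|_\infty$ and $\|\omega_0\|_\infty$.*

*Suppose also that Assumption 2.2 holds, that $\rho_0\ge0$, that $\omega_0$ takes values in a compact interval $W$, and that $V$ is $C^1$ on $[0,\infty)\times W$. Then the solution is global, with $0\le\rho\le\rho_{\max}$ and $\omega\in W$, in each of the following cases:*

- *(a) $\rho_0\le\rho_{\max}$, $V\ge0$ on $[0,\rho_{\max}]\times W$, and $V(\rho_{\max},\cdot)=0$ on $W$.*
- *(b) $\partial_1V\le0$ on $[0,\infty)\times W$, $V(\rho_0,\omega_0)\in[v_-,v_+]$ a.e., and $V(\rho_{\max},\cdot)<v_-$ on $W$.*

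*In case (b), $v$ stays in $[v_-,v_+]$.*

**Assumption 2.4 (velocity and data for the singular limit).** The function $V\in C^2([0,\infty)^2)$ satisfies $\partial_\rho^2(\rho V)<0$ and $V(0,\omega)=\omega$, and each $V(\cdot,\omega)$ has a zero. The data $\rho_0,\omega_0\in TV(\mathbb R)$ take values in
$$
E=\{(\rho,\omega):\ \rho>0,\ V(\rho,\omega)\in I,\ \omega\in W\},
$$
where $I=[v_-,v_+]$, $W=[\omega_-,\omega_+]$ and $0\le v_-\le v_+<\omega_-\le\omega_+$.

We use the entropy pair
$$
\alpha(\rho,\omega)=\rho\int_\rho^1\frac{V(\zeta,\omega)}{\zeta^2}\,d\zeta,\qquad \beta=\alpha V-\tfrac12V^2.
$$

**Definition 2.5 (entropy solution of the local system).** An entropy solution is a measurable $E$-valued weak solution of the Cauchy problem for (1.1) such that $\partial_t\alpha+\partial_x\beta\le0$ in distributions on $(0,T)\times\mathbb R$.

Fix $(v_\infty,\omega_\infty)\in I\times W$ and $M>0$. Let $\mathcal D_M$ be the set of $E$-valued pairs for which $V(\rho,\omega)-v_\infty$ and $\omega-\omega_\infty$ are integrable and $|V(\rho,\omega)|_{TV}+|\omega|_{TV}\le M$. As in [A], $S_t$ denotes the Baiti–Bressan semigroup of (1.1) on $\mathcal D_M$.

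**Theorem 2.6 (singular limit).** *Let Assumptions 2.2 and 2.4 hold, let $\nu$ not be singular with respect to Lebesgue measure, and let $T>0$.*

1. *There is exactly one entropy solution $(\rho,\omega)$, and $(\rho_\eta,\omega_\eta)\to(\rho,\omega)$ in $L^1_{\rm loc}([0,T]\times\mathbb R)$ as $\eta\to0$.*
2. *If $(\rho,\omega)\in C([0,T];L^1_{\rm loc}(\mathbb R))$, the convergence holds in this space.*
3. *If $(\rho_0,\omega_0)\in\mathcal D_M$, then $(\rho,\omega)(t)=S_t(\rho_0,\omega_0)$, and the convergence holds in $C([0,T];L^1_{\rm loc}(\mathbb R))$.*

**Remark 2.7 (relation to [A]).** Theorem 2.3 contains [A, Thm. 3.13] and global well-posedness under [A, Asm. 2.4]. Theorem 2.6 contains [A, Thm. 5.9 and Cor. 5.10], without condition (1.3). Their restrictions on the range of the data give the inequalities in Assumption 2.4. Their entropy pairs are $(\alpha+\rho h(\omega),\,\beta+\rho h(\omega)V)$, and Section 4.2 shows that all of these give the same inequality.

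The condition on $\nu$ says that $\kappa'>0$ on a set of positive measure. It holds for $\kappa(x)=e^x\mathbf 1_{x<0}$ and also, for example, for $\kappa(x)=2(1+x)\mathbf 1_{-1<x<0}$. We neither use nor reprove the subsequential convergence to a weak solution in [A, Thm. 4.7], which allows vacuum.

## 3. Well-posedness of the nonlocal system

We recall the classical linear theory (see DiPerna and Lions, 1989). If $u\in L^\infty((0,T);W^{1,\infty}(\mathbb R))$, its flow $\xi(t,\cdot)$ is bi-Lipschitz, with
$$
\partial_y\xi=e^{\ell},\qquad \ell(t,y)=\int_0^t\partial_xu(s,\xi(s,y))\,ds .
$$
For this given $u$, the first two equations of (1.2) have exactly one bounded weak solution, namely
$$
\rho(t)=(\rho_0e^{-\ell(t)})\circ\xi(t)^{-1},\qquad \omega(t)=\omega_0\circ\xi(t)^{-1}. \tag{3.1}
$$
As in [A], we also use that increasing bi-Lipschitz bijections $\Phi,\Psi$ of $\mathbb R$ satisfy
$$
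\|f\circ\Phi^{-1}-f\circ\Psi^{-1}\|_1\le|f|_{TV}\|\Phi-\Psi\|_\infty. \tag{3.2}
$$
Indeed, for $f=\mathbf 1_{(a,\infty)}$ the left side is $|\Phi(a)-\Psi(a)|$. The general case follows by integrating in $a$ against $|Df|$.

### 3.1. A fixed point in the local velocity

Given $v$, put $u=\kappa*v$, define $(\rho,\omega)$ by (3.1), and set $\mathcal F[v]=V(\rho,\omega)$.

**Lemma 3.1 (estimates for $\mathcal F$).** *Let $v$ and $\tilde v$ be bounded by $M_0$ and have spatial variation at most $M_1$ on $[0,T]$. Then $\rho$, $\omega$ and $\mathcal F[v]$ are Lipschitz in time for the $L^1$ distance, and*
$$
\|\mathcal F[v](t)-\mathcal F[\tilde v](t)\|_1\le C\Delta(t),\qquad \Delta(t):=\int_0^t\|v(s)-\tilde v(s)\|_1\,ds .
$$
*The constant depends only on $M_0,M_1,T,\kappa,V$ and the initial data.*

*Proof.* With $K=|\kappa|_{TV}$ we have $|\partial_xu|\le KM_0$ and $|\partial_xu(t)|_{TV}\le KM_1$. Hence
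$$
|\ell|\le TKM_0,\qquad |\ell(t)|_{TV}\le TKM_1. \tag{3.3}
$$
By (3.1)–(3.3),
$$
\|\rho(t)-\tilde\rho(t')\|_1+\|\omega(t)-\tilde\omega(t')\|_1\le C\big(\|\xi(t)-\tilde\xi(t')\|_\infty+\|\ell(t)-\tilde\ell(t')\|_1\big).
$$
For $\tilde v=v$, the right side is at most $C|t-t'|$, because $|u|\le\|\kappa\|_1M_0$ and $\|\partial_xu(t)\|_1\le\|\kappa\|_1M_1$.

Now let $t'=t$. The bound $\|u-\tilde u\|_\infty\le\|\kappa\|_\infty\|v-\tilde v\|_1$ and Grönwall's lemma give $\|\xi(t)-\tilde\xi(t)\|_\infty\le C\Delta(t)$. The inverse flows satisfy the same estimate, since they are uniformly Lipschitz. By (3.2),
$$
\|\ell(t)-\tilde\ell(t)\|_1\le\int_0^t\Big(|\partial_xu|_{TV}\|\xi^{-1}-\tilde\xi^{-1}\|_\infty+CK\|v-\tilde v\|_1\Big)ds\le C\Delta(t).
$$
The claims follow because $V$ is locally Lipschitz. ∎

*Proof of Theorem 2.3, first part.* Let $R\ge\|\rho_0\|_\infty,\|\omega_0\|_\infty$. Let $M_0$ and $L$ be the maximum of $|V|$ and the Lipschitz constant of $V$ on $[-2R,2R]^2$. Put $M_1=4L(|\rho_0|_{TV}+|\omega_0|_{TV})$, and choose $T$ with $TKM_0\le\log2$ and $4TKLR\le1$. The set
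$$
\mathcal K=\big\{v\in V(\rho_0,\omega_0)+C([0,T];L^1):\ |v|\le M_0,\ |v(t)|_{TV}\le M_1\big\}
$$
is nonempty and complete for the distance $\sup_t\|v(t)-\tilde v(t)\|_1$. For $v\in\mathcal K$, (3.3) gives $|\rho|\le2R$. Thus $|\mathcal F[v]|\le M_0$ and
$$
|\mathcal F[v](t)|_{TV}\le L\big(2|\rho_0|_{TV}+2RTKM_1+|\omega_0|_{TV}\big)\le M_1 .
$$
By Lemma 3.1, $\mathcal F$ maps $\mathcal K$ into itself and $\mathcal F^n$ has Lipschitz constant at most $(CT)^n/n!$. So $\mathcal F$ has a fixed point, which yields a weak solution through (3.1).

Conversely, the function $v$ of any weak solution is fixed by $\mathcal F$ and satisfies the hypotheses of Lemma 3.1 with some constants. For two solutions, $\|v(t)-\tilde v(t)\|_1$ is bounded by the Lipschitz continuity in time. It then vanishes by Grönwall's lemma. ∎

### 3.2. Invariant regions and global existence

*Proof of Theorem 2.3, second part.* By (3.1), $\rho\ge0$ and $\omega\in W$. Along almost every characteristic, $\dot\rho=-\rho\,\partial_xu$.

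(a) Solve the problem with $V$ replaced by $V(\min\{\rho,\rho_{\max}\},\omega)$. Then $v\ge0$, and $v=0$ where $\rho>\rho_{\max}$. At such points $\partial_xu\ge0$ by (2.1), so $\dot\rho\le0$. Hence $\rho\le\rho_{\max}$, and the replacement has no effect.

(b) Along characteristics, $\dot v=-\rho\,\partial_1V\,\partial_xu$ with $0\le-\rho\,\partial_1V\le C$. Let $\theta(t)=\|(v(t)-v_+)_+\|_\infty$. Where $v>v_+$, (2.1) gives $\partial_xu\le C\theta(t)$. Thus $\theta(t)\le C\int_0^t\theta$, and $\theta=0$. In the same way $v\ge v_-$, which forces $\rho<\rho_{\max}$.

In both cases, the local solution can be restarted indefinitely with a fixed time step. ∎

## 4. The singular limit: entropy estimates

From now on the hypotheses of Theorem 2.6 hold. Since $\partial_\rho(\rho^2\partial_1V)=\rho\,\partial_\rho^2(\rho V)<0$, we have $\partial_1V<0$ for $\rho>0$. Each $(v,\omega)\in I\times W$ therefore determines one $\rho>0$ with $V(\rho,\omega)=v$. Define the spacing and the entropy per car by
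$$
G(v,\omega)=\frac1\rho,\qquad A(v,\omega)=\frac\alpha\rho=\int_1^{G(v,\omega)}V(1/\tau,\omega)\,d\tau .
$$
These functions are $C^2$ on $I\times W$ by the implicit function theorem. With primes denoting $\partial_v$, there is $g>0$ such that
$$
G'=-\frac1{\rho^2\partial_1V}\ge g,\qquad G''=\frac{\partial_\rho^2(\rho V)}{(\rho\,\partial_1V)^3}\ge g,\qquad A'=vG'. \tag{4.1}
$$
In particular, $E$ is compact. Extend $V$ to $\mathbb R^2$ by reflection and apply Theorem 2.3(b) with any $\rho_{\max}>\max(1/G)$. The solutions $(\rho_\eta,\omega_\eta)$ are then global and $E$-valued, and $u_\eta\in I$.

### 4.1. Entropy dissipation

**Lemma 4.1 (entropy balance).** *The function $\alpha_\eta=\alpha(\rho_\eta,\omega_\eta)$ satisfies, in distributions,*
$$
\partial_t\alpha_\eta+\partial_x\big(\alpha_\eta u_\eta-\tfrac12\kappa_\eta*v_\eta^2\big)=-\frac1{2\eta}\int\big(v_\eta(t,x+\eta z)-v_\eta(t,x)\big)^2d\nu(z). \tag{4.2}
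$$
*Moreover, $u_\eta-v_\eta$ and $r_\eta:=\frac12(\kappa_\eta*v_\eta^2-v_\eta^2)$ tend to zero in $L^1_{\rm loc}([0,T]\times\mathbb R)$.*

*Proof.* Since $\alpha-\rho\,\partial_\rho\alpha=V$, formula (3.1) gives
$$
\partial_t\big(\alpha_\eta(t,\xi)e^\ell\big)=(v_\eta\partial_xu_\eta)(t,\xi)\,e^\ell .
$$
After the substitution $x=\xi(t,y)$, this reads $\partial_t\alpha_\eta+\partial_x(\alpha_\eta u_\eta)=v_\eta\partial_xu_\eta$. Now (4.2) follows from (2.1) and the identity $2a(b-a)=b^2-a^2-(b-a)^2$.

Put
$$
d_{\eta,R}(z)=\int_0^T\!\!\int_{-R}^R|v_\eta(t,x+\eta z)-v_\eta(t,x)|^2dx\,dt .
$$
Integrating (4.2) against a spatial cutoff gives $\int d_{\eta,R}\,d\nu\le C_R\,\eta$. By Jensen's inequality, the second claim follows once we show
$$
\int_0^\infty d_{\eta,R}(z)\,\kappa(-z)\,dz\to0. \tag{4.3}
$$
For the exponential kernel $d\nu=\kappa(-z)\,dz$, and the proof is complete.

For other kernels, it suffices to prove (4.3) along sequences with $\sum\eta_n<\infty$. Then $\sum_n d_{\eta_n,R}<\infty$ holds $\nu$-a.e. The Borel set
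$$
\Gamma=\{z\in\mathbb R:\ d_{\eta_n,R}(z)\to0\text{ for all }R\in\mathbb N\}
$$
thus has full $\nu$-measure, and hence positive Lebesgue measure. It is an additive group by the triangle inequality. By Steinhaus' theorem, the difference set of a set of positive measure contains a neighbourhood of zero. So $\Gamma=\mathbb R$, and dominated convergence gives (4.3). ∎

The next definition lets us treat local and nonlocal solutions together.

**Definition 4.2 (admissible sequence).** Let $(\rho_n,\omega_n)$ be $E$-valued, and put $v_n=V(\rho_n,\omega_n)$ and $\alpha_n=\alpha(\rho_n,\omega_n)$. The sequence is admissible if there are $I$-valued functions $u_n$ and uniformly bounded functions $r_n$ such that $u_n-v_n\to0$ and $r_n\to0$ in $L^1_{\rm loc}$, and
$$
\begin{gathered}
\partial_t\rho_n+\partial_x(\rho_nu_n)=0,\qquad\partial_t(\rho_n\omega_n)+\partial_x(\rho_n\omega_nu_n)=0,\\
\partial_t\alpha_n+\partial_x\big(\alpha_nu_n-\tfrac12v_n^2-r_n\big)\le0 .
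\end{gathered}\tag{4.4}
$$
The equations hold weakly with initial data $(\rho_0,\rho_0\omega_0)$, and the inequality holds in distributions on $(0,T)\times\mathbb R$.

By (3.1) and Lemma 4.1, the nonlocal solutions form an admissible sequence whenever $\eta_n\to0$. An entropy solution satisfies (4.4) with $u=v$ and $r=0$.

### 4.2. Lagrangian coordinates and relative entropy

Fix an admissible sequence. By conservation of mass, there is a Lipschitz function $N_n$ with
$$
\partial_xN_n=\rho_n,\qquad\partial_tN_n=-\rho_nu_n,\qquad N_n(0,x)=\int_0^x\rho_0 .
$$
Let $X_n(t,\cdot)$ be the inverse of $N_n(t,\cdot)$, so that $X_n(t,m)$ is the position of car $m$. The maps $(t,m)\mapsto(t,X_n(t,m))$ are uniformly bi-Lipschitz, and $X_n(0,\cdot)=:X^0$ does not depend on $n$.

We use the same letter for a function in both coordinate systems. For bounded $a,b$ and a Lipschitz test function $\varphi$, the chain rule gives
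$$
\iint\big(\rho_na\,\partial_t\varphi+(\rho_nau_n+b)\partial_x\varphi\big)dx\,dt=\iint(a\,\partial_t\psi+b\,\partial_m\psi)\,dm\,dt,
$$
where $\psi(t,m)=\varphi(t,X_n(t,m))$. Taking $a=\omega_n$ and $b=0$ shows that
$$
\omega_n(t,m)=w(m):=\omega_0(X^0(m)).
$$
Taking $a=h(w)$ and $b=0$ then shows that every $\rho_nh(\omega_n)$ is conserved, as claimed in Remark 2.7.

From now on we abbreviate $G(\cdot,w(m))$ and $A(\cdot,w(m))$ to $G$ and $A$. In the new coordinates, (4.4) becomes
$$
\partial_tX_n=u_n,\qquad\partial_mX_n=G(v_n),\qquad\partial_tA(v_n)-\partial_m\tfrac12v_n^2\le\partial_mr_n, \tag{4.5}
$$
and $u_n-v_n$ and $r_n$ still tend to zero in $L^1_{\rm loc}$.

For $v,k\in I$ define
$$
P(v,k)=\tfrac12(v-k)^2,\qquad Q(v,k)=\int_k^v(\sigma-k)G'(\sigma)\,d\sigma,
$$
and $H=(v-k)Q-(G(v)-G(k))P$. By (4.1),
$$
Q\ge gP,\qquad H=(v-k)\int_k^v\Big(\sigma-\frac{v+k}2\Big)G'(\sigma)\,d\sigma\ge\frac g{12}(v-k)^4. \tag{4.6}
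$$

**Lemma 4.3 (relative entropy inequality).** *Let $k(t,m)$ be Lipschitz with values in $I$. Let $\psi_n\ge0$ be uniformly Lipschitz and supported in a fixed compact subset of $(0,T)\times\mathbb R$. Then*
$$
\iint\big(P(v_n,k)\,\partial_m\psi_n-Q(v_n,k)\,\partial_t\psi_n\big)\le C_0\operatorname{Lip}(k)\iint\psi_n+o(1),
$$
*where $C_0$ depends only on $V$, $I$ and $W$.*

*Proof.* We drop the index $n$. Put $B(k)=kG(k)-A(k)$. Then $B'=G$ and $Q=A(v)-kG(v)+B(k)$. From (4.5), which also gives $\partial_tG(v)=\partial_mu$, we obtain
$$
\begin{aligned}
\partial_tA(v)-\partial_m\tfrac12v^2&\le\partial_mr,\\
-\partial_t(kG(v))+\partial_m(kv)&=-G(v)\partial_tk+u\,\partial_mk-\partial_m\big(k(u-v)\big),\\
\partial_tB(k)-\partial_m\tfrac12k^2&=G(k)\partial_tk-k\,\partial_mk .
\end{aligned}
$$
No derivative falls on $w$, because $A$, $B$ and $G$ are differentiated only in time. The sum of the three lines is
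$$
\partial_tQ-\partial_mP\le\big(G(k)-G(v)\big)\partial_tk+(u-k)\partial_mk+\partial_m\big(r-k(u-v)\big).
$$
Testing with $\psi_n$ proves the claim. ∎

## 5. Uniqueness of the limit and strong convergence

### 5.1. Comparison of car positions

We call a Lipschitz function $Z$ on $[0,T]\times\mathbb R$ a *subsolution* if $Z(0,\cdot)\le X^0$ and, almost everywhere,
$$
\partial_tZ\in I,\qquad\partial_mZ\ge G(\partial_tZ).
$$
For a subsolution $Z$ and $k=\partial_tZ$, (4.5) and the definition of $H$ give
$$
P(v_n,k)\,\partial_m(Z-X_n)-Q(v_n,k)\,\partial_t(Z-X_n)\ge H(v_n,k)-C|u_n-v_n|. \tag{5.1}
$$

**Lemma 5.1 (the limit is the largest subsolution).** *If $X_n\to X$ locally uniformly along an admissible sequence, then $X$ is a subsolution, and $Z\le X$ for every subsolution $Z$.*

*Proof.* Both $u_n$ and $v_n$ converge weakly-$*$ to $v:=\partial_tX$, so $v\in I$. Passing to the limit in $\partial_mX_n\ge G(v)+G'(v)(v_n-v)$ shows that $X$ is a subsolution.

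Let $Z$ be a subsolution. By Jensen's inequality,
$$
Z_h(t,m)=\frac1h\int_t^{t+h}Z(s,m)\,ds-hv_+
$$
is a subsolution on $[0,T-h]$. Its time derivative is Lipschitz, and $Z_h\to Z$ as $h\to0$. We may therefore assume that $k=\partial_tZ$ is Lipschitz.

For $\delta>0$ put
$$
p(t,m)=\delta\Big(2t+g|m|+\frac1{T-t}\Big),
$$
and suppose that $\mu:=\sup(Z-X-p)>0$. For $0<\varepsilon<\mu/2$ let
$$
\psi_n=(Z-X_n-p-\mu+\varepsilon)_+,\qquad U_n=\{\psi_n>0\}.
$$
Since $Z-X_n\le v_+t$, all the sets $U_n$ lie in one compact subset of $(0,T)\times\mathbb R$, and the $\psi_n$ are uniformly Lipschitz. Local uniform convergence gives $\psi_n\le\varepsilon+o(1)$ and $\liminf|U_n|>0$.

Set $a=2g\delta^2$, and evaluate $P$ and $Q$ at $(v_n,k)$. We have $|\partial_mp|\le g\delta$ and $\partial_tp\ge2\delta$. By (5.1) and (4.6), almost everywhere on $U_n$,
$$
\begin{aligned}
P\,\partial_m\psi_n-(Q+a)\partial_t\psi_n
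&\ge a(v_n-k)-g\delta P+2\delta(Q+a)-C|u_n-v_n|\\
&\ge a(v_n-k)+\tfrac12g\delta(v_n-k)^2+2a\delta-C|u_n-v_n|\\
&\ge a\delta-C|u_n-v_n| .
\end{aligned}
$$
The last step minimizes the quadratic in $v_n-k$. We integrate, note that $\iint a\,\partial_t\psi_n=0$, and apply Lemma 4.3:
$$
a\delta\,|U_n|\le C_0\operatorname{Lip}(k)\,\varepsilon\,|U_n|+o(1).
$$
Hence $a\delta\le C_0\operatorname{Lip}(k)\,\varepsilon$, which fails for small $\varepsilon$. So $Z\le X+p$, and we let $\delta\to0$. ∎

**Lemma 5.2 (strong convergence).** *Every admissible sequence converges in $L^1_{\rm loc}([0,T]\times\mathbb R)$ to an entropy solution.*

*Proof.* The sequence $X_n$ is precompact by the Arzelà–Ascoli theorem. By Lemma 5.1, every limit point is the largest subsolution. Thus the whole sequence converges locally uniformly to a subsolution $X$. Put $v=\partial_tX$.

Let $0\le\varphi\in C_c^1((0,T)\times\mathbb R)$ and $\varepsilon_n=\max_{\operatorname{supp}\varphi}|X-X_n|$. Apply Lemma 4.3 to $\psi_n=\varphi\cdot(X-X_n+\varepsilon_n)$. Since $\varepsilon_n\to0$, we get
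$$
\limsup_n\iint\varphi\,\big(P(v_n,k)\,\partial_m(X-X_n)-Q(v_n,k)\,\partial_t(X-X_n)\big)\le0
$$
for every Lipschitz $I$-valued $k$. The integrand is Lipschitz in $k$, uniformly in $n$. By approximation in $L^1_{\rm loc}$, the inequality therefore holds for $k=v$. Now (5.1) with $Z=X$ and (4.6) give $\iint\varphi\,(v_n-v)^4\to0$.

To return to the variables $(t,x)$, we use an elementary fact:

(F) If $f_n\to f$ in $L^1_{\rm loc}$ and uniformly bi-Lipschitz maps $\Phi_n$ converge locally uniformly to $\Phi$, then $f_n\circ\Phi_n\to f\circ\Phi$ in $L^1_{\rm loc}$.

It follows by changing variables and approximating $f$ by continuous functions. Since $N_n\to N:=X^{-1}$ locally uniformly, (F) shows that $v_n$ and $\omega_n=w\circ N_n$ converge in $L^1_{\rm loc}$ as functions of $(t,x)$. So does $\rho_n=1/G(v_n,\omega_n)$. Passing to the limit in (4.4) completes the proof. ∎

### 5.2. Proof of Theorem 2.6

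*Part 1.* Let $\eta_n\to0$. By Lemma 5.2, $(\rho_{\eta_n},\omega_{\eta_n})$ converges to an entropy solution. Given any entropy solution, insert it between consecutive terms of this sequence. The new sequence is admissible, so it converges, and the two solutions coincide.

*Part 2.* Let $\eta_n\to0$ and $t_n\to t$ in $[0,T]$, and write $n$ in place of $\eta_n$. It suffices to show that $(\rho_n,\omega_n)(t_n)\to(\rho,\omega)(t)$ in $L^1_{\rm loc}(\mathbb R)$.

By continuity in time, the identities $\rho=\partial_xN$ and $\omega=w\circ N$ hold at every time, and likewise for each $n$. Since $N_n(t_n)\to N(t)$ locally uniformly, $\rho_n(t_n)$ converges weakly-$*$ to $\rho(t)$. By (F), $\omega_n(t_n)\to\omega(t)$ in $L^1_{\rm loc}$.

For $0\le\chi\in C_c^1(\mathbb R)$ let $\Lambda_n(s)=\int\chi\,\alpha_n(s)\,dx$, and define $\Lambda$ in the same way for the limit. Then $\Lambda$ is continuous and $\Lambda_n\to\Lambda$ in $L^1(0,T)$. By (4.2),
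$$
\Lambda_n(t_n)\le\Lambda_n(s)+C(t_n-s)\qquad\text{for }0\le s\le t_n .
$$
If $t=0$, take $s=0$. If $t>0$, average over $s\in(t-2h,t-h)$, let $n\to\infty$, and then let $h\to0$. In both cases $\limsup\Lambda_n(t_n)\le\Lambda(t)$.

On a compact rectangle containing $E$, we have $\partial_\rho^2\alpha=-\partial_1V/\rho\ge2c>0$. Evaluating $(\rho_n,\omega_n)$ at $t_n$ and $(\rho,\omega)$ at $t$, we find
$$
c(\rho_n-\rho)^2\le\alpha(\rho_n,\omega_n)-\alpha(\rho,\omega)-\partial_\rho\alpha(\rho,\omega)(\rho_n-\rho)+C|\omega_n-\omega| .
$$
Integration against $\chi$ shows that $\rho_n(t_n)\to\rho(t)$ in $L^2_{\rm loc}$.

*Part 3.* Only here does the semigroup enter, and we need only its construction (Baiti and Bressan, 1997). Each trajectory is an $E$-valued weak solution that is $L^1$-continuous in time. It is the $L^1_{\rm loc}$ limit, as $\varepsilon\to0$, of piecewise constant front tracking approximations with uniformly bounded variation. Their fronts are contact discontinuities, admissible shocks, and rarefaction fronts of strength at most $\varepsilon$.

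By Parts 1 and 2, it remains to check the entropy inequality, which is a standard computation. Consider a jump with speed $\lambda$ that satisfies the Rankine–Hugoniot conditions, and write $[f]=f_r-f_l$. The mass flux $j=\rho(v-\lambda)$ is the same on both sides, and $[v]=j[G]$. The entropy production is
$$
[\beta]-\lambda[\alpha]=j[A]-\tfrac12[v^2]=j\Big([A]-\frac{v_l+v_r}2[G]\Big).
$$
At a contact discontinuity $j=0$, so this vanishes. At the other fronts $[\omega]=0$ and $j>0$, so it equals $jH(v_r,v_l)/[v]$. This is negative at admissible shocks, where $[v]<0$. At rarefaction fronts it is $O(\varepsilon|[v]|)$, even if their speed is perturbed by $O(\varepsilon)$. The total positive production is thus $O(\varepsilon)$ per unit time, and the limit is an entropy solution. ∎

## 6. Open problems

- For the constant kernel, $\nu$ is a point mass, and (4.2) does not detect oscillations of period $\eta$. Our argument does not decide whether $\rho_\eta$ converges strongly in this case.
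- At vacuum the spacing $G$ is unbounded and $X$ may jump. Is there a version of Lemma 5.1 for such data?
- If $\rho V$ is not concave, one entropy no longer selects a solution, and a different comparison argument is needed.

## References

[A] Amadori, D., Chiarello, F.A., Cipollone, G., Gong, X., Keimer, A., 2026. Systems of nonlocal conservation laws: well-posedness and the singular limit for a nonlocal generalized Aw-Rascle-Zhang model. arXiv:2607.15408.

Aw, A., Rascle, M., 2000. Resurrection of "second order" models of traffic flow. SIAM J. Appl. Math. 60, 916–938.

Baiti, P., Bressan, A., 1997. The semigroup generated by a Temple class system with large data. Differ. Integral Equ. 10, 401–418.

Ben-Porat, I., 2026. Singular limit for nonlocal conservation laws with nonlocality in density and velocity. arXiv:2607.14002.

Bressan, A., Guerra, G., 2024. Unique solutions to hyperbolic conservation laws with a strictly convex entropy. J. Differ. Equ. 387, 432–447.

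Bressan, A., Shen, W., 2021. Entropy admissibility of the limit solution for a nonlocal model of traffic flow. Commun. Math. Sci. 19, 1447–1450.

Chiarello, F.A., Friedrich, J., Goatin, P., Göttlich, S., 2020. Micro-macro limit of a nonlocal generalized Aw-Rascle type model. SIAM J. Appl. Math. 80, 1841–1861.

Coclite, G.M., De Nitti, N., Huang, K., 2025. Singular limit for a class of nonlocal conservation laws via compensated compactness. arXiv:2511.15631.

Dafermos, C.M., 1979. The second law of thermodynamics and stability. Arch. Ration. Mech. Anal. 70, 167–179.

De Lellis, C., Otto, F., Westdickenberg, M., 2004. Minimal entropy conditions for Burgers equation. Quart. Appl. Math. 62, 687–700.

DiPerna, R.J., 1979. Uniqueness of solutions to hyperbolic conservation laws. Indiana Univ. Math. J. 28, 137–188.

DiPerna, R.J., Lions, P.-L., 1989. Ordinary differential equations, transport theory and Sobolev spaces. Invent. Math. 98, 511–547.

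Fan, S., Herty, M., Seibold, B., 2014. Comparative model accuracy of a data-fitted generalized Aw-Rascle-Zhang model. Netw. Heterog. Media 9, 239–268.

Friedrich, J., Göttlich, S., Keimer, A., Pflug, L., 2024. Conservation laws with nonlocal velocity: the singular limit problem. SIAM J. Appl. Math. 84, 497–522.

Keimer, A., Pflug, L., 2017. Existence, uniqueness and regularity results on nonlocal balance laws. J. Differ. Equ. 263, 4023–4069.

Keimer, A., Pflug, L., 2026. Nonlocal approximation principle for entropy solutions of scalar conservation laws. arXiv:2605.00635.

Marconi, E., Spinolo, L.V., 2025. Nonlocal generalized Aw-Rascle-Zhang model: well-posedness and singular limit. arXiv:2505.10102.

Panov, E.Yu., 1994. Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy. Math. Notes 55, 517–525.

Tartar, L., 1979. Compensated compactness and applications to partial differential equations, in: Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV. Pitman, pp. 136–212.

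Wagner, D.H., 1987. Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions. J. Differ. Equ. 68, 118–136.

Zhang, H.M., 2002. A non-equilibrium traffic model devoid of gas-like behavior. Transp. Res. Part B 36, 275–290.
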